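# Short proofs of the rigidity, weak mixing and recurrence theorems for abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackelsberg proved that, in a countable abelian group, every rigidity sequence of a (free) ergodic system is a rigidity sequence of a (free) weakly mixing system. He also constructed a sequence all of whose translates are both rigidity sequences and sets of recurrence. We give short, self-contained proofs of these theorems. The first proof uses no spectral theory and works for all amenable groups. The second uses no Kronecker sets, correspondence principle or uniformity of recurrence. It also proves Ackelsberg's conjecture on freely rigid-recurrent sequences, with the optimal subgroup.

## 1. Introduction

A *system* is a measure-preserving action $T$ of a countably infinite group $\Gamma$ on a non-atomic standard probability space $(X,\mu)$. Finite groups are excluded because they have no ergodic action on such a space.

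The system is *weakly mixing* if $T\times T$ is ergodic. For amenable groups this is equivalent to the usual definition by Følner averages. The system is *free* if the fixed points of each nonidentity element form a null set. A sequence $(a_n)$ in $\Gamma$ is *rigid* for the system if $\|f\circ T_{a_n}-f\|_2\to0$ for all $f\in L^2(\mu)$.

A subset $R$ of an abelian group is a *set of recurrence* if, for every system and every set $A$ of positive measure, $\mu(A\cap T_r^{-1}A)>0$ for some $r\in R\setminus\{0\}$.

The main theorems of Ackelsberg [1] state the following for every countably infinite abelian group $\Gamma$.

- **(A)** A sequence that is rigid for an ergodic system is rigid for a weakly mixing system.
- **(B)** A sequence that is rigid for a free ergodic system is rigid for a free weakly mixing system.
- **(C)** There is a sequence $(r_n)$ such that, for every $t\in\Gamma$, the sequence $(r_n-t)$ is rigid for a weakly mixing system and its terms form a set of recurrence.

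### Previous proofs

For $\mathbb Z$, statement (A) is due to Adams [2], who used tower multiplexing. Fayad and Thouvenot [9] gave a simpler proof by an inductive construction of a continuous spectral measure, which Badea and Grivaux [4] generalized. Badea, Grivaux and Matheron [5] recovered the result from a rigidity criterion proved by Baire category. Ackelsberg's proof of (A) follows [9, 4]: it reduces to discrete spectrum and builds a Cantor measure by a double induction. Statement (B) needs a further argument with two cases.

For $\mathbb Z$, statement (C) is due to Griesmer [11], whose proof Ackelsberg generalizes. It combines perfect Kronecker sets, McDiarmid's concentration inequality, the correspondence between recurrence and difference sets, and Forrest's uniformity of recurrence.

Ackelsberg conjectured that (C) holds with free systems if $t$ is restricted to a suitable subgroup of finite index [1, Conjecture 1.6]. He proved this for certain groups of finite exponent, and Cherry [7] proved it for all groups of finite exponent. The case $\mathbb Z$ is Griesmer's theorem. I know of no earlier proof for general groups of infinite exponent.

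### Results

**Theorem 1.** *Statements (A) and (B) hold for every countable amenable group, and in particular for every countable abelian group.*

For abelian $\Gamma$, let $q=q(\Gamma)$ be the least positive integer such that $q\Gamma$ is finite. Put $q=0$ if there is none, that is, if $\Gamma$ has infinite exponent.

**Theorem 2.** *Statement (C) holds for every countably infinite abelian group $\Gamma$. If $q\Gamma=\{0\}$, and in particular if $\Gamma$ has infinite exponent, the weakly mixing systems can be taken free.*

**Corollary 3** (Ackelsberg's conjecture). *Let $\Gamma$ be a countably infinite abelian group, and let $\Delta$ be the finite-index subgroup $\{g:qg=0\}$. There is a sequence $(r_n)$ such that, for every $t\in\Delta$, the sequence $(r_n-t)$ is rigid for a free weakly mixing $\Gamma$-system and its terms form a set of recurrence. Every subgroup with this property is contained in $\Delta$.*

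The new contributions are the proofs, the nonabelian case of Theorem 1, the conjecture for groups of infinite exponent, and the identification of the optimal subgroup $\Delta$.

### The simplifications and their sources

The system in Theorem 1 is given by one formula. It is the Gaussian shift with covariance
$$
g\longmapsto \exp\Big(-\sum_{j\ge1}\frac1j\,\|f_j\circ T_g-f_j\|_2^2\Big),
$$
where the $f_j$ are suitable almost invariant functions. Rigidity holds because $1/j\to0$, and weak mixing holds because $\sum 1/j=\infty$. There is no Cantor construction and no distinction between spectral types. Freeness requires only a good choice of $f_1$.

For Theorem 2 we write down the sequence in finite blocks. A short $L^2$ estimate gives recurrence. Choosing one random index in each block gives rigidity.

Building an unbounded cocycle from almost invariant vectors, exponentiating it, and passing to a Gaussian action are classical techniques from the study of property (T). They go back to Schoenberg, Guichardet, Delorme, Akemann–Walter and Connes–Weiss; see [3, 6, 8]. The point here is that they can be made to preserve a given rigidity sequence. The selection that achieves this is an elementary relative of the use of Mazur's theorem in [5, Theorem 3.1].

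The use of Hamming balls for recurrence comes from Forrest [10] and Griesmer [11]. Applying an $L^2$ inequality to a distance function is in the spirit of Gromov and Milman [12]. An explicit rigidity sequence in $\mathbb Z$ that is dense in the Bohr topology, a weaker property than (C), appears in [5].

No result of these papers is assumed below. We use only textbook facts, chiefly the existence of Gaussian processes, Bochner's theorem on $\mathbb Z^d$, and the extension of homomorphisms into divisible abelian groups.

## 2. A criterion for rigidity

In this section and the next, $\Gamma$ is written multiplicatively, with identity $e$.

**Proposition 4.** *Let $U$ be a unitary representation of a countable group $\Gamma$ on a Hilbert space $\mathcal H$, and let $(a_n)$ be a sequence in $\Gamma$. Suppose that:*

1. *$U$ has no nonzero invariant vector;*
2. *for every finite $F\subset\Gamma$ and $\varepsilon>0$, some unit vector $\xi$ satisfies $\|U_g\xi-\xi\|^2\le\varepsilon$ for all $g\in F$;*
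3. *$U_{a_n}\xi\to\xi$ for every $\xi\in\mathcal H$.*

*Then $(a_n)$ is rigid for a weakly mixing system. If $U$ is faithful, this system can be taken free.*

**Proof.** *Step 1: an unbounded cocycle that tends to zero along $(a_n)$.*

Enumerate $\Gamma=\{h_1,h_2,\dots\}$. We choose unit vectors $\xi_j$ recursively and write
$$
D_j(g)=\|U_g\xi_j-\xi_j\|^2\le4 .
$$
The vector $\xi_1$ is arbitrary, except that if $U$ is faithful we require that no $g\ne e$ fixes it. This is possible because $\mathcal H$ is not a countable union of proper closed subspaces. For $j\ge2$, use hypothesis 2 to arrange that $D_j\le 2^{-j}$ on the set
$$
\{h_1,\dots,h_j\}\ \cup\ \{a_n: D_i(a_n)>2^{-i}\text{ for some }i<j\},
$$
which is finite by hypothesis 3. Define
$$
b(g)=\Big(\frac{U_g\xi_j-\xi_j}{\sqrt j}\Big)_{j\ge1}\in\bigoplus_{j\ge1}\mathcal H .
$$
This sequence is square-summable, since $D_j(g)\le2^{-j}$ for large $j$. Letting $U$ act coordinatewise, we have
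$$
b(gh)=b(g)+U_gb(h). \tag{1}
$$

For each $n$, the inequality $D_j(a_n)\le2^{-j}$ fails for at most one $j$: after one failure it is imposed for all later indices. Hence $\sum_jD_j(a_n)\le5$, and for every $J$,
$$
\|b(a_n)\|^2\le\sum_{j\le J}D_j(a_n)+\frac5J .
$$
Letting $n\to\infty$ and then $J\to\infty$ gives $b(a_n)\to0$. By (1) and hypothesis 3,
$$
b(a_nh)\to b(h)\qquad\text{for every }h\in\Gamma. \tag{2}
$$

Suppose that $\|b(g)\|\le C$ for all $g$. Put $w=(\xi_1,\xi_2/\sqrt2,\dots,\xi_J/\sqrt J,0,\dots)$. The orbit of $w$ lies within distance $C$ of $w$, and so does its closed convex hull. The unique point of least norm in this hull is invariant, so it is $0$ by hypothesis 1. Thus $\sum_{j\le J}1/j=\|w\|^2\le C^2$, which is false for large $J$. Therefore there are $g_k\in\Gamma$ with $\|b(g_k)\|\to\infty$.

*Step 2: the Gaussian shift.*

The kernel $\exp(-\|x-y\|^2)$ on a Hilbert space is positive semidefinite, because on each finite-dimensional real subspace $\exp(-\|x\|^2)$ is the Fourier transform of a Gaussian measure. Give $\mathbb R^\Gamma$ the centered Gaussian measure under which the coordinates $Z_h$ satisfy
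$$
\mathbb E\,Z_hZ_{h'}=\exp\big(-\|b(h)-b(h')\|^2\big).
$$
This measure is non-atomic, since $Z_e$ is standard normal. By (1) it is invariant under the shifts $(S_gz)_h=z_{g^{-1}h}$.

Call $f=\phi((Z_h)_{h\in F})$ a *test function* if $F$ is finite and $\phi$ is bounded and Lipschitz. Test functions are dense in $L^2$, and $f\circ S_g^{-1}=\phi((Z_{gh})_{h\in F})$.

*Rigidity.* By (2), $Z_{a_nh}\to Z_h$ in $L^2$ for each $h$. Hence
$$
\|f\circ S_{a_n}-f\|_2=\|f-f\circ S_{a_n}^{-1}\|_2\to0
$$
for test functions, and therefore for all $f\in L^2$.

*Weak mixing.* By (1), $\|b(g_kh)-b(h')\|\to\infty$ for all $h,h'$. For finite $F$, the jointly Gaussian vectors $(Z_{g_kh})_{h\in F}$ and $(Z_h)_{h\in F}$ have the same law, and their cross-covariances tend to $0$. Their joint law therefore converges to the product law. Thus
$$
\mathbb E\big[(f\circ S_{g_k}^{-1})\,f'\big]\to\mathbb Ef\cdot\mathbb Ef'
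$$
for test functions, and hence for all $f,f'\in L^2$. By taking tensor products, the same holds for $S\times S$. So every invariant set of $S\times S$ has measure $0$ or $1$.

*Freeness.* If $U$ is faithful and $g\ne e$, then $b(g)\ne0=b(e)$ by the choice of $\xi_1$. So $Z_g-Z_e$ is a nondegenerate Gaussian variable. It vanishes at every fixed point of $S_g$, so these points form a null set. ∎

## 3. Proof of Theorem 1

Let $(a_n)$ be rigid for an ergodic system $(X,\mu,T)$. Let $U_gf=f\circ T_g^{-1}$ act on the functions of mean zero in $L^2(\mu)$. Hypotheses 1 and 3 of Proposition 4 are ergodicity and rigidity, and $U$ is faithful if $T$ is free. Hypothesis 2 is a well-known consequence of amenability, and we include a proof.

Given $F$ and $\varepsilon$, take a nonempty finite set $\Phi\subset\Gamma$ with $|g\Phi\triangle\Phi|\le\varepsilon|\Phi|$ for all $g\in F$. Choose $B\subset X$ with $\mu(B)=1/(2|\Phi|)$, and put
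$$
u=\sum_{h\in\Phi}1_{T_hB},\qquad f=\sqrt u .
$$
Since $u$ is integer-valued, $\int f\le\int f^2=\frac12$. Hence $\|f-\int f\|_2^2\ge\frac14$. For $g\in F$, the inequality $|\sqrt x-\sqrt y|^2\le|x-y|$ gives
$$
\|f\circ T_g^{-1}-f\|_2^2\le\|u\circ T_g^{-1}-u\|_1\le|g\Phi\triangle\Phi|\,\mu(B)\le\varepsilon/2 .
$$
So the normalization $\xi$ of $f-\int f$ satisfies $\|U_g\xi-\xi\|^2\le2\varepsilon$ for $g\in F$. Proposition 4 now gives both (A) and (B). ∎

## 4. Proof of Theorem 2

From now on $\Gamma$ is abelian and written additively. Let $\mathbb T$ be the unit circle in $\mathbb C$. We repeatedly use the inequality $|\prod z_j-1|\le\sum|z_j-1|$ for $z_j\in\mathbb T$.

### 4.1. Finite sets of return times

For $m\ge1$, put $d=m^3$ and
$$
W_m=\big\{v\in\mathbb Z^{d}:\ |v_j|\le9m^5\text{ for all }j,\ \text{ and } v_j\ne1\text{ for at most }2m^2\text{ indices }j\big\}.
$$

**Lemma 5.** *If $T$ is a measure-preserving action of $\mathbb Z^d$ on a probability space $(X,\mu)$ and $\mu(A)>12/m$, then $\mu(A\cap T_v^{-1}A)>0$ for some $v\in W_m$.*

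**Proof.** Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, and let $\mathbf 1=(1,\dots,1)$. Call $k\mathbf e_j$ a *step* if $|k|\le4d$. Let $\delta(x)\in\{0,1,\dots,\infty\}$ be the least number of steps whose sum $w$ satisfies $T_wx\in A$, and put
$$
f=\max(m^2-\delta,\,0).
$$
Then $f=m^2$ on $A$, and $|f\circ T_w-f|\le1$ for every step $w$.

Let $\nu$ be the spectral measure of $f$ on $\mathbb T^d$, so that $\int z^v\,d\nu=\int f\cdot(f\circ T_v)\,d\mu$ for $v\in\mathbb Z^d$. Its total mass is $\|f\|_2^2\ge m^4\mu(A)>12d$. For each $j$,
$$
\int\Big|1-\frac1{4d}\sum_{k=0}^{4d-1}z_j^k\Big|^2d\nu
=\Big\|f-\frac1{4d}\sum_{k=0}^{4d-1}f\circ T_{k\mathbf e_j}\Big\|_2^2\le1 .
$$
If $|z_j-1|\ge1/d$, the geometric sum has modulus at most $2d$, so the integrand is at least $\frac14$. Hence the set
$$
B=\{z\in\mathbb T^d:|z_j-1|\ge1/d\text{ for some }j\}
$$
satisfies $\nu(B)\le4d$. Outside $B$ we have $|z_1\cdots z_d-1|\le1$, that is, $\operatorname{Re}(z_1\cdots z_d)\ge\frac12$. Therefore
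$$
\int f\cdot(f\circ T_{\mathbf 1})\,d\mu=\int\operatorname{Re}(z_1\cdots z_d)\,d\nu\ge\tfrac12\nu(\mathbb T^d)-\tfrac32\nu(B)>0 .
$$
So there are $w,w'$, each a sum of fewer than $m^2$ steps, such that $T_wx\in A$ and $T_{\mathbf 1+w'}x\in A$ for a set of $x$ of positive measure. Take $v=\mathbf 1+w'-w$, which lies in $W_m$. ∎

### 4.2. The sequence

Let $\Lambda=\{z\in\mathbb T:z^q=1\}$, so that $\Lambda=\mathbb T$ when $q=0$. Let $G=\operatorname{Hom}(\Gamma,\Lambda)$, with the topology of pointwise convergence. This is the dual of the countably infinite group $\Gamma/q\Gamma$. It is therefore an infinite compact metrizable group, and it has no isolated points.

**Lemma 6.** *For every finite $F\subset\Gamma$ and $\varepsilon>0$ there is $g\in\Gamma$ with the following property. For each $z\in\Lambda$, some $\psi\in G$ satisfies $|\psi(g)-z|\le\varepsilon$ and $|\psi-1|\le\varepsilon$ on $F$.*

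**Proof.** Suppose first that some $u\in\Gamma$ has infinite order, so that $q=0$. Choose a homomorphism $\lambda:\Gamma\to\mathbb R$ with $\lambda(u)=1$, and take $g=Nu$ with $N$ large. For $z=\exp(i\theta)$ with $|\theta|\le\pi$, use $\psi=\exp(i\theta\lambda/N)$.

Otherwise $\Gamma$ is a torsion group, and $\Gamma_0=\langle F\rangle+q\Gamma$ is finite. If $k\ge1$ annihilates $\Gamma/\Gamma_0$, then $k\Gamma$ is finite. So $\Gamma/\Gamma_0$ has exponent exactly $q$ if $q>0$, and infinite exponent if $q=0$. Choose $g$ whose image in $\Gamma/\Gamma_0$ has order $N$, where $N=q$ in the first case and $N>\pi/\varepsilon$ in the second. The characters of $\Gamma/\Gamma_0$ belong to $G$ and equal $1$ on $F$. Their values at $g$ include every $N$th root of unity. ∎

Let $s_1,s_2,\dots$ list every element of $\Gamma$ infinitely often. Choose $g_1,g_2,\dots$ successively, obtaining $g_j$ from Lemma 6 with $\varepsilon=2^{-j}$ and
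$$
F_j=\{s_a-s_b:a,b\le j\}\cup\{g_1,\dots,g_{j-1}\}.
$$
The sets $F_j$ contain $0$ and increase to $\Gamma$.

Split the positive integers into consecutive intervals $I_1,I_2,\dots$ with $|I_m|=m^3$, and note that $\min I_m\ge m$. Index the coordinates of vectors in $W_m$ by $I_m$, and define
$$
R_m=\Big\{s_m+\sum_{j\in I_m}v_jg_j:\ v\in W_m\Big\},\qquad R=\bigcup_{m\ge1}R_m .
$$
The required sequence will be any enumeration of $R$.

### 4.3. A random character

**Lemma 7.** *For every $t\in\Gamma$ and every nonempty open set $V\subset G$, there is a Borel probability measure $\sigma$ on $V$ such that*
$$
\max_{r\in R_m}\int|\chi(r-t)-1|\,d\sigma(\chi)\longrightarrow0\qquad(m\to\infty).
$$

**Proof.** Fix $\eta\in V$. Take $M$ so large that $t\in\{s_1,\dots,s_M\}$ and that $V$ contains every $\chi\in G$ with $|\chi-\eta|\le2^{1-M}$ on $F_M$.

Independently for each $m\ge M$, choose $J_m\in I_m$ uniformly at random. For $j\in I_m$ put
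$$
c_j=\begin{cases}t-s_m&\text{if }j=J_m,\\ 0&\text{otherwise.}\end{cases}
$$
Then $c_j\in F_j$. We construct a character $\chi$ for which every $\chi(g_j-c_j)$ is close to $1$.

Start at $j_0=\min I_M$ with $\chi_{j_0}=\eta$. Given $\chi_j$, the choice of $g_j$ provides $\psi_j\in G$ with
$$
|\psi_j(g_j)-\chi_j(c_j-g_j)|\le2^{-j},\qquad |\psi_j-1|\le2^{-j}\ \text{ on }F_j .
$$
Put $\chi_{j+1}=\chi_j\psi_j$. We take $\psi_j$ to be a function of $(c_{j_0},\dots,c_j)$, which has finitely many possible values, so all choices are measurable. By the second inequality, $\chi_j$ converges pointwise to a random character $\chi\in V$. Let $\sigma$ be its law.

For $j\ge j_0$ we have
$$
\chi(g_j-c_j)=\frac{\psi_j(g_j)}{\chi_j(c_j-g_j)}\cdot\prod_{i>j}\psi_i(g_j)\cdot\prod_{i\ge j}\psi_i(c_j)^{-1}.
$$
The three factors are within $2^{-j}$, $2^{-j}$ and $2^{1-j}$ of $1$, respectively. Thus
$$
|\chi(g_j-c_j)-1|\le2^{2-j}. \tag{3}
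$$

Now let $m\ge M$ and $r=s_m+\sum_{j\in I_m}v_jg_j$ with $v\in W_m$. With probability at least $1-2/m$ we have $v_{J_m}=1$, and in that case
$$
r-t=\sum_{j\in I_m}v_j(g_j-c_j).
$$
By (3),
$$
\mathbb E\,|\chi(r-t)-1|\le\frac4m+9m^5\sum_{j\ge m}2^{2-j}=\frac4m+\frac{72m^5}{2^m}.
$$
This bound does not depend on $r$, and it tends to $0$. ∎

### 4.4. Completion of the proof

Each $r\in\Gamma$ lies in only finitely many $R_m$. To see this, choose $h\in\Gamma$ such that $V=\{\chi\in G:\chi(h)\ne1\}$ is nonempty. If $r$ lay in infinitely many $R_m$, Lemma 7 with $t=r-h$ would give $\int_V|\chi(h)-1|\,d\sigma=0$, which is impossible.

In particular $R$ is infinite. Enumerate it without repetition as $(r_n)$. Since each $R_m$ is finite, $r_n\in R_{m(n)}$ with $m(n)\to\infty$. Fix $t\in\Gamma$.

*Recurrence.* Let $(X,\mu,T)$ be a system and let $\mu(A)>0$. Choose $m>12/\mu(A)$ with $s_m=t$ and $t\notin R_m$. Apply Lemma 5 to the action $v\mapsto T_{\sum_{j\in I_m}v_jg_j}$. It gives an element $r\in R_m-t$ with $\mu(A\cap T_r^{-1}A)>0$, and $r\neq0$ because $t\notin R_m$. Hence $R-t$ is a set of recurrence.

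*Rigidity.* Let $V_1,V_2,\dots$ be a base of nonempty open sets for $G\setminus\{1\}$. Let $\sigma_i$ be the measure given by Lemma 7 for $t$ and $V_i$, and put $\sigma=\sum_i2^{-i}\sigma_i$. Then $\sigma$ has full support in $G$, $\sigma(\{1\})=0$, and
$$
\int|\chi(r_n-t)-1|\,d\sigma(\chi)\to0. \tag{4}
$$
Let $\Gamma$ act on $L^2(\sigma)$ by $(U_gf)(\chi)=\chi(g)f(\chi)$. We check the hypotheses of Proposition 4 with $a_n=r_n-t$.

1. An invariant function vanishes almost everywhere outside $\{1\}$, so it is zero.
2. The normalized indicator of $\{\chi:|\chi(g)-1|^2<\varepsilon\text{ for all }g\in F\}$ is a suitable unit vector.
3. By (4), $U_{r_n-t}f\to f$ for bounded $f$, and hence for all $f\in L^2(\sigma)$.

So $(r_n-t)$ is rigid for a weakly mixing system.

*Freeness.* If $q\Gamma=\{0\}$, then $G$ is the whole dual of $\Gamma$, so it separates the points of $\Gamma$. Since $\sigma$ has full support, $U$ is faithful, and Proposition 4 gives a free system. ∎

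## 5. Proof of Corollary 3

Since $\Gamma/\Delta\cong q\Gamma$, the subgroup $\Delta$ has finite index. Consequently $k\Delta$ is finite if and only if $k\Gamma$ is finite, so $q(\Delta)=q$. Also $q\Delta=\{0\}$. Theorem 2 therefore gives a sequence $(r_n)$ in $\Delta$ such that, for each $t\in\Delta$, the sequence $(r_n-t)$ is rigid for a free weakly mixing $\Delta$-system $(X,\mu,T)$. Its terms form a set of recurrence in $\Delta$, and hence in $\Gamma$.

We pass to a $\Gamma$-system by the standard coinduction construction. Let
$$
Y=\{y:\Gamma\to X:\ y(h+s)=T_sy(h)\text{ for all }h\in\Gamma,\ s\in\Delta\}.
$$
Evaluation at coset representatives identifies $Y$ with $X^{[\Gamma:\Delta]}$. The resulting product measure does not depend on the representatives, so it is preserved by the action $(S_gy)(h)=y(h+g)$.

The subgroup $\Delta$ acts diagonally. Hence $S$ is weakly mixing, $(r_n-t)$ is rigid for $S$, and each nonzero element of $\Delta$ has a null set of fixed points. If $g\notin\Delta$, then $y(0)$ and $y(g)$ are independent with non-atomic law, so $S_gy\ne y$ almost surely. Thus $S$ is free.

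For optimality, suppose that $(a_n)$ is rigid for a free $\Gamma$-system. Then so is $(qa_n)$, which takes values in the finite set $q\Gamma$. A value taken infinitely often acts trivially, so it equals $0$. Thus $a_n\in\Delta$ for all large $n$. In particular, if two sequences $(a_n)$ and $(a_n-t)$ are each rigid for a free system, then $t\in\Delta$. ∎
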